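# Oracle inequalities for the true risk in classification with a reject option

Claude

*Autonomous unpublished manuscript*

**Abstract.** Support vector machines with a reject option minimize a convex surrogate, and their oracle inequalities involve the surrogate risk of the competitor. We construct, by a sequence of linear programs, a classifier that competes in the true risk. For every distribution of the data and every reference product measure, it rejects a region of reference measure at most $e^{-D}$. Elsewhere, its risk is at most $1+\alpha$ times that of the best low-order rational rule, plus $\varepsilon$. Up to a margin $\gamma$, the competitors include all functions of $K$ polynomial threshold functions of degree $k$. The logarithm of the running time is polynomial in $K$, $k$, $D$, $1/\alpha$ and the logarithms of the dimension, $1/\gamma$ and $1/\varepsilon$. No noise condition, eigenvalue condition or correct specification is needed. The proof rests on a new approximation theorem for reciprocals of polynomials under arbitrary reweightings of a product measure.

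**Keywords:** agnostic learning; classification with a reject option; oracle inequalities; polynomial threshold functions; rational approximation; support vector machines.

## 1. Introduction

We consider binary classification with a reject option [9], based on independent copies of a pair $(X,Y)$ in $\mathcal X\times\{-1,1\}$. A wrong label costs 1 and a rejection costs $d\in(0,1/2]$. A discriminant $f$ that rejects when $|f|\le\tau$ has risk $\mathbb E\,\ell(Yf(X))$, where
$$\ell(u)=I\{u<-\tau\}+d\,I\{|u|\le\tau\}.$$
Wegkamp and Yuan [27] take $f$ of the form $\mathsf f_\lambda=\sum_{j=1}^M\lambda_jf_j$. To make computation feasible, they replace $\ell$ by the generalized hinge loss of [3].

This has a price. Their oracle inequalities are useful when some $\mathsf f_\lambda$ has small excess *hinge* risk, and making the right decisions does not ensure this. Already without rejection, every convex loss can lose a factor of order $1/\gamma$ against the best linear rule with margin $\gamma$ [5], and efficient kernel methods lose nearly as much [12]. One would like an oracle inequality with the true risk on both sides. For arbitrary designs, there is complexity-theoretic evidence that no polynomial-time method achieves any constant factor [11].

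We show that the reject option can take the place of an assumption on the design. Let $X$ consist of $q$ covariates with finitely many values; real covariates are treated in Section 4. Suppose that $|f_j|\le1$ and that each $f_j$ is a sum of interactions of at most $k$ covariates. Polynomials of degree $k$ and decision trees of depth $k$ are examples. Choose any product measure $\pi$ on $\mathcal X$. For every law of $(X,Y)$, our estimator satisfies, with high probability,
$$\text{risk}\le(1+\alpha)\inf_{\|\lambda\|_{\ell_1}\le B}\mathbb E\,\ell\big(Y\mathsf f_\lambda(X)-\gamma\big)+\varepsilon+d\,\mathbb P\{X\notin\hat A\},\qquad \pi(\hat A^c)\le e^{-D}.\tag{1.1}$$
The set $\hat A$ is part of the output, so the last term can be estimated. For a fixed alphabet, the sample size and running time are at most $q^p$, where
$$p=\{kD\log(B/(\gamma\varepsilon))/\alpha\}^{C}$$
and $C$ is an absolute constant. Thus the norm bound $B$, the margin $\gamma$, the remainder $\varepsilon$ and the rejected mass $e^{-D}$ all enter the exponent through their logarithms. Theorem 3.2 gives a stronger statement for a larger class of competitors.

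Earlier results of this type restrict the design. Polynomial regression [21] has leading constant 1, but its exponent is polynomial in $1/\varepsilon$. For halfspaces, a constant factor is obtained in [2] under log-concave designs, and the factor $1+\alpha$ in [10] on the sphere. For one polynomial threshold function of fixed degree under a Gaussian design, [15] obtains error $O(\mathrm{opt}^{1-c})+\varepsilon$ in polynomial time, where opt is the error of the best competitor.

The closest results are those of [14, 16]. They give the factor $1+\alpha$ for functions of $K$ linear forms, under designs that are smooth with respect to a Gaussian or are log-concave. For fixed $K$ and $\alpha$, their dependence on $q$ is better than ours. However, the bound in [14] is doubly exponential in a power of $K/\alpha$, and the rules must depend on a low-dimensional projection. Our bound is singly exponential, allows polynomials of growing degree in all $q$ variables, and covers discrete and dependent designs. Rejecting points that are atypical for a reference distribution was proposed in [20], in a model where the labels are observed under the reference.

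Our procedure is not a practical one. Both its sample size and its running time are quasi-polynomial, and the last term of (1.1) can be large if the design is far from $\pi$. A power of $1/\alpha$ in the exponent is necessary for statistical query algorithms, even for Gaussian halfspaces [14].

The new ingredient is Theorem 2.5 in Section 2. Section 3 derives the oracle inequalities and Section 4 gives examples. Two appendices contain the lemmas behind Theorem 2.5. We borrow rational approximation of the sign from [4, 22], the transformation $u\mapsto1-(1-u)^2$ from [6], random subcubes from [26] and reweighting from boosting [19]. Appendix A combines Forster's scaling [17, 18] with a dimension bound from [23]; weighted polynomial spaces on the cube also appear in [24]. Appendix B controls the large eigenvalues of an operator through its powers, in the spirit of [1].

## 2. Properties of the population problem

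Let $\mathcal X=\mathcal A^q$, where $q\ge2$ and $\mathcal A$ has $a\ge2$ elements. Let $\pi$ be a product probability measure on $\mathcal X$ from which we can draw. We write $\pi(f)$ for the integral of $f$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L_2(\pi)$. The letter $C$ denotes absolute constants. An operation is a random draw, a comparison or an arithmetic operation, and $d$ is taken to be a fixed rational number.

A *rule* is a triple $\psi=(\psi_{-1},\psi_0,\psi_1)$ of non-negative functions that sum to 1. It takes decision $z$ with probability $\psi_z(x)$, where $z=0$ means rejection. Its loss and its risk on $A\subseteq\mathcal X$ are
$$\ell_\psi(x,y)=\psi_{-y}(x)+d\psi_0(x),\qquad R(\psi;A)=\mathbb E\big[\ell_\psi(X,Y)I\{X\in A\}\big].$$
We use the same formulas for any triple of non-negative functions, and set $R(\psi)=R(\psi;\mathcal X)$.

**Definition 2.1 (Order).** A function on $\mathcal X$ has order at most $s$ if it is a sum of functions, each depending on at most $s$ coordinates.

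These functions form a space of dimension at most $(qa)^s$. The order of a product is at most the sum of the orders.

**Definition 2.2 (Rational rules).** The class $\Psi(s,H)$ consists of the rules $\psi_z=N_z/Q$, where the $N_z$ are non-negative functions of order at most $s$ and $Q=\sum_zN_z$ satisfies $1\le Q\le H$. We set
$$R^*(A)=\min_{\psi\in\Psi(s,H)}R(\psi;A).$$

The minimum exists by compactness. We first recall why this class approximates threshold rules.

**Proposition 2.3.** *Let $f^{(1)},\dots,f^{(K)}$ have order at most $k$ and be bounded by 1. Assign a decision to each pattern in $\{-1,1\}^K$, and let $0<\gamma,\varepsilon\le1/2$. Call a pattern admissible at $x$ if its $i$th entry is $\operatorname{sgn}f^{(i)}(x)$ whenever $|f^{(i)}(x)|\ge\gamma$. Let $\ell^\gamma(x,y)$ be the largest loss of a decision assigned to an admissible pattern. Then some $\psi\in\Psi(s,H)$ satisfies $\ell_\psi\le\ell^\gamma+\varepsilon$ everywhere, with*
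$$s\le CKk\log(1/\gamma)\log(K/\varepsilon),\qquad \log H\le CK\log^2(1/\gamma)\log(K/\varepsilon).$$

**Proof.** Set $j_*=\lceil\log_2(1/\gamma)\rceil$, $r=\lceil\log(K/\varepsilon)\rceil$ and $P(u)=\prod_{j=0}^{j_*}(u+2^{-j})^{2r}$. If $\gamma\le u\le1$, then $2^{-j}\le u\le2^{1-j}$ for some $0\le j\le j_*$. Hence $P(-u)\le9^{-r}P(u)$. Moreover, for $|u|\le1$,
$$2^{-rj_*(j_*+1)}=P(0)\le P(u)+P(-u)\le2\cdot4^{r(j_*+1)}.$$
Let $\psi$ draw $K$ independent signs, with probabilities proportional to $P(\pm f^{(i)}(x))$, and take the assigned decision. The pattern is inadmissible with probability at most $K9^{-r}\le\varepsilon$. The common denominator is
$$Q=P(0)^{-K}\prod_{i=1}^K\{P(f^{(i)})+P(-f^{(i)})\},$$
and the bounds on $s$ and $H$ follow. ∎

The class $\Psi(s,H)$ is not convex. The next identity bounds each of its members from below by a function with no denominator.

**Proposition 2.4.** *Let $\psi_z=N_z/Q$ be a rational rule and let $h$ be any function. Then $g_z=N_z(2h-Qh^2)$ satisfies, everywhere on $\mathcal X$,*
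$$g_z\le\psi_z,\qquad 1-\sum_zg_z=(1-Qh)^2.$$

**Proof.** We have $g_z=\psi_z\{1-(1-Qh)^2\}$. ∎

The first inequality holds at every point, so it can be used under any law of the data. What remains is to find one linear space that approximates $1/Q$ for all $Q$ at once. We need this under the measures
$$\pi_w(dx)=w(x)\pi(dx)/\pi(w),$$
where the weight $w$ is arbitrary. In particular, $w$ may be concentrated on the small set where $Q$ is near 1.

**Theorem 2.5.** *Let $w:\mathcal X\to[\sigma,1]$ with $\sigma>0$, let $0<\beta\le1$, and put*
$$p_0=C(s/\beta)^4\log^2\{2sH/(\beta\sigma)\}.$$
*One can draw a random list of at most $(qa)^{p_0}$ functions on $\mathcal X$ whose span $\mathcal F$ satisfies*
$$\mathbb E\min_{h\in\mathcal F}\pi_w\{(1-Qh)^2\}\le\beta$$
*for every $Q$ of order at most $s$ with $1\le Q\le H$. Drawing the list, and evaluating it at any point, take at most $(qa)^{p_0}$ operations and evaluations of $w$.*

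**Proof.** Set
$$\vartheta=\frac\beta8,\qquad\varsigma=\frac{\beta\sigma}8,\qquad\zeta=\frac{\beta\sigma^2}{48H^2},$$
$$b=s\lceil9/\vartheta\rceil,\qquad L=\lceil2\log(1/\zeta)+4\log b\rceil,\qquad m=2Lb^2.$$
Then $2e^{-L}/\varsigma\le\zeta$ and $\zeta\ge e^{-m/4}$. Since $L\ge17$ and $b^2\le e^{L/2}$, we also have $m+1\le3Lb^2\le e^L$.

We embed a random cube in $\mathcal X$. Draw $u_0,u_1$ from $\pi$ and a uniform map $\iota:\{1,\dots,q\}\to\{1,\dots,m\}$, all independently. For $v\in\{0,1\}^m$, let $x_v$ take its $i$th coordinate from $u_0$ if $v_{\iota(i)}=0$ and from $u_1$ otherwise. Then $v\mapsto Q(x_v)$ is a polynomial of degree at most $s$.

Apply Lemma A.2 to the weight $v\mapsto w(x_v)$. It yields a symmetric matrix $\Gamma$, which does not depend on $Q$, and a function $\rho_0$ on the cube, which does.

Independently, choose a uniform ordered pair $(v,v')$ of distinct vertices. Put $x=x_v$, let $x'$ be the point at the vertex opposite to $v$, and let $\xi=(\iota,v,v',x')$. The points $x$ and $x'$ are independent draws from $\pi$, and they are independent of $(\iota,v,v')$. The pair $(x,\xi)$ determines the whole cube. The point $x^\xi:=x_{v'}$ is obtained from $x$ by copying from $x'$ the coordinates in
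$$\Delta=\{i:v_{\iota(i)}\ne v'_{\iota(i)}\}.$$
For each set $I$ of coordinates, $\mathbb P\{\Delta\cap I=\varnothing\}\le(1-1/m)^{|I|}$. Define
$$J(x,\xi)=(2^m-1)\Gamma(v,v'),\qquad \mathcal N\phi(x)=\mathbb E_\xi[J(x,\xi)\phi(x^\xi)],\qquad\rho(x)=\mathbb E_\xi[\rho_0(v)].$$
We have $0\le J\le2^m$, and $\mathcal N$ is self-adjoint because
$$\langle\phi_1,\mathcal N\phi_2\rangle=\mathbb E\Big[2^{-m}\sum_{v\ne v'}\Gamma(v,v')\phi_1(x_v)\phi_2(x_{v'})\Big].$$

Averaging parts (a) and (b) of Lemma A.2 gives
$$0\le Q\rho\le w,\qquad\pi(w-Q\rho)\le\vartheta\pi(w)+\varsigma.$$
In particular, $\|\rho\|\le1$. The diagonal entries of $\Gamma$ are at most $\zeta$, so part (c) and Jensen's inequality give, for every $\phi$,
$$\langle\rho,\phi\rangle^2\le\mathbb E\Big[2^{-m}\sum_{v,v'}\Gamma(v,v')\phi(x_v)\phi(x_{v'})\Big]\le\zeta\|\phi\|^2+\langle\phi,\mathcal N\phi\rangle.$$

Lemma B.1 now provides a random space $\mathcal H$, not depending on $Q$, and an element $\tilde\rho\in\mathcal H$ with $\mathbb E\|\rho-\tilde\rho\|^2\le12\zeta$. Take $\mathcal F=\{h/w:h\in\mathcal H\}$. Since $0\le1-Q\rho/w\le1$,
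$$\mathbb E\,\pi_w\{(1-Q\tilde\rho/w)^2\}\le2\,\frac{\pi(w-Q\rho)}{\pi(w)}+\frac{2H^2}{\sigma^2}\,12\zeta\le2\Big(\vartheta+\frac\varsigma\sigma\Big)+\frac\beta2=\beta.$$
One evaluation of $J$ uses $2^m$ evaluations of $w$ and $q2^{Cm}$ operations. The stated costs follow from Lemma B.1, since $Cm^2\le p_0$. ∎

## 3. Reweighted empirical hinge risk minimizers

We first describe one round of the procedure. Its inputs are a set $A$, a weight $w:\mathcal X\to[\sigma,1]$ and numbers $\theta,\varepsilon,\delta\in(0,1/2]$.

Draw $\mathcal F$ from Theorem 2.5 with $\beta=\theta^2/8$. Let $\mathcal G$ be the span of the products $fh_1h_2$, where $f$ has order at most $2s$ and $h_1,h_2\in\mathcal F\cup\{1\}$. Its dimension is at most $(qa)^{Cp_0}$. Take
$$n_0=\big\lceil C\{(qa)^{Cp_0}+\log(1/\delta)\}/(\varepsilon\theta)^2\big\rceil$$
fresh observations $(X_i,Y_i)$. Also draw $n_0$ points $Z_i$ from $\pi_w$ by rejection sampling. Over $g=(g_{-1},g_0,g_1)\in\mathcal G^3$, solve
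$$\begin{aligned}\text{minimize}\quad&\frac1{n_0}\sum_{i=1}^{n_0}I\{X_i\in A\}\big\{(g_{-Y_i}(X_i))_++d\,(g_0(X_i))_+\big\}\\ \text{subject to}\quad&\frac1{n_0}\sum_{i=1}^{n_0}\Big(1-\sum_zg_z(Z_i)\Big)_+\le\frac{\theta^2}2.\end{aligned}\tag{3.1}$$
With a slack variable for each positive part, this is a linear program. It is feasible, since we may take $g=(0,1,0)$.

Solve it for $\lceil\log(4/\delta)\rceil$ independent draws of $\mathcal F$ and of the $Z_i$, using the same labeled observations. Keep the solution $\hat g$ with the smallest value, and let $\bar g_z$ be $\hat g_z$ clipped to $[0,1]$.

**Proposition 3.1.** *With probability at least $1-\delta$,*
$$R(\bar g;A)\le R^*(A)+\varepsilon,\qquad\pi_w\Big\{\sum_z\bar g_z<1-\theta\Big\}\le\theta.$$

**Proof.** Let $\psi_z=N_z/Q$ attain $R^*(A)$. For a given $\mathcal F$, let $h\in\mathcal F$ minimize $\pi_w\{(1-Qh)^2\}$, and form $g\in\mathcal G^3$ as in Proposition 2.4. At this $g$, the left side of the constraint has expectation at most $\theta^2/8$. By Markov's inequality, $g$ is feasible with probability at least $3/4$. It is therefore feasible in some repetition, except with probability $\delta/4$.

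Since $(g_z)_+\le\psi_z$, the value of $\hat g$ is then at most the empirical risk of $\psi$ on $A$. By Hoeffding's inequality, this is at most $R^*(A)+\varepsilon/2$, except with probability $\delta/4$.

The sets $\{f>u\}$, with $f\in\mathcal G$ and $u\in\mathbb R$, form a class of VC dimension at most $\dim\mathcal G$. This remains true after intersection with a fixed set. The clipped version of $f$ is $\int_0^1I\{f>u\}\,du$. Hence the uniform deviation inequality for VC classes [13] shows that, except with probability $\delta/2$, two bounds hold in every repetition:

- The empirical and true risks on $A$ of all clipped triples differ by at most $\varepsilon/2$.
- The empirical and $\pi_w$ measures of all sets $\{\sum_zg_z<1-\theta\}$ differ by at most $\theta/2$.

Clipping does not increase the objective, so the first claim follows. The constraint implies that $\sum_z\hat g_z(Z_i)<1-\theta$ for at most a fraction $\theta/2$ of the indices. Finally, $\sum_z\hat g_z\ge1-\theta$ implies $\sum_z\bar g_z\ge1-\theta$, which gives the second claim. ∎

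We say that a procedure has *exponent* $p$ if its sample size, its expected number of operations and the cost of evaluating its output at a point are at most $(qa)^p\log^C(2/\delta)$. Our main result follows.

**Theorem 3.2.** *Let $s,D\ge1$, $H\ge2$ and $\alpha,\varepsilon,\delta\in(0,1/2]$. There is a procedure with exponent*
$$p=\{sD\log(H/\varepsilon)/\alpha\}^C$$
*that returns a set $\hat A$ and a rule $\hat\psi$ that rejects outside $\hat A$. For every law of $(X,Y)$ and every product measure $\pi$, with probability at least $1-\delta$,*
$$\pi(\hat A^c)\le e^{-D}\qquad\text{and}\qquad R(\hat\psi;\hat A)\le(1+\alpha)\min_{\psi\in\Psi(s,H)}R(\psi;\hat A)+\varepsilon.$$

**Proof.** Set
$$\theta=\alpha/6,\qquad\varepsilon'=\varepsilon/6,\qquad G=\lceil1/\varepsilon'\rceil,\qquad T=\lceil3(D+\log G)/\theta\rceil.$$
The procedure has $G$ stages of $T$ rounds each. Every round uses accuracy $\varepsilon'$ and failure probability $\delta/(GT+1)$. We argue on the event that all rounds succeed.

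A stage starts with a set $A$. Say that round $t$ *misses* $x$ if its output satisfies $\sum_z\bar g^{(t)}_z(x)<1-\theta$. Let $\nu_t(x)$ count the misses in the first $t$ rounds of the stage. Round $t$ uses the set $A$ and the weight $w_t=2^{\nu_{t-1}-T}$, which lies in $[2^{-T},1]$.

By Proposition 3.1, $\pi(2^{\nu_t})\le(1+\theta)\pi(2^{\nu_{t-1}})$. Hence the set $U=\{\nu_T>2\theta T\}$ satisfies
$$\pi(U)\le(e/4)^{\theta T}\le e^{-\theta T/3}\le e^{-D}/G.$$
Outside $U$, we have $\sum_{t,z}\bar g^{(t)}_z\ge(1-2\theta)(1-\theta)T\ge(1-3\theta)T$. There we define the rule
$$\tilde\psi_z=\sum_t\bar g^{(t)}_z\Big/\sum_{t,z'}\bar g^{(t)}_{z'}.$$
It satisfies
$$R(\tilde\psi;A\setminus U)\le\frac1{(1-3\theta)T}\sum_{t=1}^TR(\bar g^{(t)};A)\le(1+\alpha)\{R^*(A)+\varepsilon'\}.\tag{3.2}$$

Start with $A_0=\mathcal X$. Stage $j$ is run on $A_{j-1}$ and produces $\tilde\psi^{(j)}$, $U_j$ and $A_j=A_{j-1}\setminus U_j$. Then $\pi(A_j^c)\le e^{-D}$ for all $j\le G$.

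The $G$ sets $A_{j-1}\setminus A_j$ are disjoint. Using a fresh sample of size $C\log(GT/\delta)/\varepsilon^2$, choose an index $j$ for which this set has empirical measure at most $1/G$. By Hoeffding's inequality, its true probability is at most $2\varepsilon'$, except with probability $\delta/(GT+1)$. Since losses are at most 1,
$$R^*(A_{j-1})\le R^*(A_j)+2\varepsilon'.$$
Take $\hat A=A_j$, and let $\hat\psi$ equal $\tilde\psi^{(j)}$ on $\hat A$. Then (3.2) gives the risk bound.

It remains to count operations. With $\sigma=2^{-T}$, both $p_0$ and $T$ are bounded by a fixed power of $sD\log(H/\varepsilon)/\alpha$. Evaluating $\bar g^{(t)}$ requires $(qa)^{Cp_0}$ operations and evaluations of the earlier outputs of the same stage. By induction, it costs at most $(qa)^{Cp_0T}$ operations. The weights restart at each stage, so the costs of the stages add. Each weight is a power of two, so the programs (3.1) have rational coefficients of length at most $(qa)^{Cp_0}T^C$. They can be solved in time polynomial in their size. ∎

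Inequality (1.1) is a direct consequence.

**Corollary 3.3.** *Let the $f_j$ have order at most $k$ and be bounded by 1. Let $0\le\tau\le B$ and $0<\gamma\le B$. A procedure with exponent $\{kD\log(B/(\gamma\varepsilon))/\alpha\}^C$ satisfies (1.1) with probability at least $1-\delta$, for every law of $(X,Y)$.*

**Proof.** Apply Proposition 2.3 to $(\mathsf f_\lambda-\tau)/(2B)$ and $(-\mathsf f_\lambda-\tau)/(2B)$, with margin $\gamma/(2B)$. Assign the decision $1$ to the pattern $(1,-1)$, the decision $-1$ to $(-1,1)$, and rejection to the other two patterns. Every admissible decision has loss at most $\ell(y\mathsf f_\lambda(x)-\gamma)$. Now use Theorem 3.2, with $\varepsilon/3$ in both results, and add the cost of rejecting outside $\hat A$. ∎

The procedure never uses the dictionary. It competes with all dictionaries of order $k$ at once, whatever their size $M$.

We next bound the additional reject rate. Let $P_X$ be the law of $X$.

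**Proposition 3.4.** *If $\pi(U)\le e^{-D}$, then, for every $D_0$,*
$$P_X(U)\le\mathbb P\{P_X(\{X\})>e^{D_0}\pi(\{X\})\}+e^{D_0-D}.$$
*Moreover, $P_X(U)\le\{\mathrm{KL}(P_X\|\pi)+\log2\}/D$.*

**Proof.** For the first bound, split $U$ according to whether $P_X(\{x\})>e^{D_0}\pi(\{x\})$. For the second, the data processing inequality gives $\mathrm{KL}(P_X\|\pi)\ge P_X(U)\log\{1/\pi(U)\}-\log2$. ∎

## 4. Examples

The simplest reference is the product of the marginals of $X$. We can draw from it exactly, by taking one coordinate from each of $q$ fresh observations.

If the covariates are independent, with arbitrary unknown laws, then $D=\log(1/\varepsilon)$ makes the last term of (1.1) at most $\varepsilon$. If they have been selected by an unknown event of probability $e^{-D_0}$, it suffices to add $D_0$ to $D$. For a general design, $\mathrm{KL}(P_X\|\pi)$ is the total correlation of the covariates, and Proposition 3.4 bounds the reject rate in terms of it.

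We now turn to real covariates, under the smoothness condition used in [14]. Let $\Phi$ be the standard Gaussian measure on $\mathbb R^q$.

**Corollary 4.1.** *Suppose that $\mathbb P\{X\in E\}\le\sigma^{-1}\Phi(E)^{1/r}$ for all Borel sets $E$, where $r\ge1$ and $0<\sigma\le1$. Let opt be the infimum of the misclassification probability over Boolean functions of the signs of $K$ polynomials of degree at most $k$. With probability at least $1-\delta$, one can find a randomized classifier with error at most $(1+\alpha)\,\mathrm{opt}+\varepsilon$, using*
$$\exp\big[\{Kkr\log(q/(\sigma\varepsilon))/\alpha\}^C\big]\log^C(2/\delta)$$
*observations and expected operations.*

**Proof.** Put $\varepsilon_1=(\sigma\varepsilon)^r$. A set of Gaussian measure at most $\varepsilon_1$ has probability at most $\varepsilon$. Normalize the polynomials $P_i$ of a competitor in $L_2(\Phi)$.

The Carbery–Wright inequality [7] states that $\Phi\{|P_i|\le t\}\le Ckt^{1/k}$. We may thus take $t=\{\varepsilon_1/(CKk)\}^k$ and have $\Phi\{\min_i|P_i|\le t\}\le\varepsilon_1$. The complement of the box $[-\Lambda,\Lambda]^q$, with $\Lambda^2=2\log(2q/\varepsilon_1)$, also has Gaussian measure at most $\varepsilon_1$. The Hermite expansion bounds $|P_i|$ and $\|\nabla P_i\|_{\ell_1}$ on this box by $B=(qk\Lambda)^{Ck}$.

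Round each covariate to the nearest point of a grid in $[-\Lambda,\Lambda]$ of mesh at most $t/(2B)$. Outside an event of probability $2\varepsilon$, rounding preserves all the signs and leaves $|P_i|\ge t/2$.

Let $\pi$ be the law of a rounded Gaussian vector. Apply Proposition 2.3 to the $P_i/B$ with $\gamma=t/(2B)$, and then Theorem 3.2 with $D=\lceil\log(1/\varepsilon_1)\rceil$ and $d=1/2$. Replacing rejection by a fair coin gives error at most $(1+\alpha)\,\mathrm{opt}+C\varepsilon$. The logarithms of $1/\gamma$ and of the alphabet size are at most $Ck\log(qKk/\varepsilon_1)$. Rescaling $\varepsilon$ completes the proof. ∎

The theorem also extends to dependent reference measures that are generated from independent variables by a map of low order. Samplers are used for a similar purpose in [8, 25].

**Corollary 4.2.** *Let $\mu$ be a given Bayesian network on $\mathcal A^q$ in which each node has at most $\kappa$ ancestors, itself included. Suppose that $P_X\le e^D\mu$, with $D\ge1$. A procedure with exponent $\{\kappa sD\log(H/\varepsilon)/\alpha\}^C$ returns a randomized classifier whose risk is at most*
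$$(1+\alpha)\min_{\psi\in\Psi(s,H)}R(\psi)+\varepsilon$$
*with probability at least $1-\delta$.*

**Proof.** For each node $i$ and each configuration $y$ of its parents, take an independent variable $\Xi_{i,y}$ with the corresponding conditional law. There are at most $qa^\kappa$ such variables; let $\pi$ be their joint law. Reading them in topological order produces a point $x(\Xi)$ with law $\mu$.

The indicator that node $i$ takes a given value is a sum, over configurations of its ancestors, of products of at most $\kappa$ indicators. Composition with $x(\cdot)$ therefore maps $\Psi(s,H)$ into $\Psi(\kappa s,H)$.

Lift each observation, and each point to be classified, by drawing $\Xi$ from $\pi$ conditionally on $x(\Xi)=X$. This amounts to fixing the $q$ variables that are read and drawing the others freely. The lifted law is at most $e^D\pi$. Apply Theorem 3.2 to the lifted data, with $\varepsilon/2$ and $D+\log(2/\varepsilon)$ in place of $\varepsilon$ and $D$. ∎

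Every Markov chain of length $q$ is such a network with $\kappa\le1+\log_2q$. Place the middle site first and continue by bisection, conditioning each site on the nearest placed sites to its left and right. No mixing condition is needed. A given hidden Markov model is covered as well, by first drawing the hidden path from its posterior. In these examples the order grows with $q$, so the polynomial dependence of the exponent on $s$ is what keeps the running time quasi-polynomial.

## Appendix A: Reciprocals and weighted projections on the cube

Let $s,L\ge1$ be integers and $0<\vartheta,\varsigma<1$. Put $b=s\lceil9/\vartheta\rceil$ and $m=2Lb^2$, and assume that $m+1\le e^L$. Let $V_j$ be the space of polynomials of degree at most $j$ on $\{0,1\}^m$. Write $h_S(j)$ for the dimension of its restriction to a set $S$.

We use the following form of the algorithmic Forster theorem ([17], Theorem 1.4 and Propositions 2.2 and 2.3). Let $e_v$, $v\in S$, be distinct non-zero vectors in $\mathbb Z^h$. In polynomial time, one can find a non-empty set $F\subseteq S$ and positive integers $c_v$, $v\in F$, such that the rank $h'$ of $\{e_v:v\in F\}$ satisfies
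$$\frac{h'}{|F|}\le\frac h{|S|}\qquad\text{and}\qquad c_ve_ve_v^\top\preceq\frac{h'+1}{|F|}\sum_{u\in F}c_ue_ue_u^\top\quad\text{for all }v\in F.\tag{A.1}$$

**Lemma A.1.** *Let $|S|\ge\varsigma2^m$. In $2^{Cm}$ operations, one can find $j\ge s$ and a function $c\ge0$ with non-empty support $F\subseteq S$ such that*
$$h_F(j-s)\ge(1-\vartheta)h_F(j)\tag{A.2}$$
*and the orthogonal projection $\Pi$ of $\mathbb R^{\{0,1\}^m}$ onto $\sqrt c\,V_j$ has all diagonal entries at most $2e^{-L}/\varsigma$.*

**Proof.** Evaluation on a Hamming ball of radius $j$ is a bijection from $V_j$ to the functions on that ball. Indeed, for the ball centered at zero, the evaluation matrix of the monomials is triangular, and the other balls follow by symmetry. Thus $h_E(j)$ is at least the number of points of $E$ in any such ball. Averaging over the center gives, for every set $E$,
$$h_E(j)\ge|E|\,2^{-m}\dim V_j,\tag{A.3}$$
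as in [23].

Put $j_0=m/2-Lb$ and $j_1=m/2-2Lb$. Hoeffding's inequality gives $2^{-m}\dim V_{j_0}\le e^{-L}$. Since $j_1/m=1/2-1/b$, the standard lower bound on a binomial coefficient gives
$$2^{-m}\dim V_{j_1}\ge\frac{\exp\{-m\,\mathrm{KL}(1/2-1/b\,\|\,1/2)\}}{m+1}\ge\frac{e^{-4m/b^2}}{m+1}\ge e^{-9L}.\tag{A.4}$$

Start with $E=S$ and $j=j_0$. Choose monomials that form a basis of $V_j$ on $E$, and let $e_v$ list their values at $v\in E$. Apply (A.1) to obtain $F\subseteq E$ and $c$. If (A.2) holds, stop. Otherwise replace $(E,j)$ by $(F,j-s)$ and repeat.

The ratio $h_E(j)/|E|$ starts at no more than 1, and each replacement multiplies it by less than $1-\vartheta$. After $Lb/s\ge9L/\vartheta$ replacements we would have $j=j_1$ and a ratio below $e^{-9L}$. This contradicts (A.3) and (A.4), so the process stops earlier. At that point, (A.1) gives
$$\Pi(v,v)\le\frac{2h_F(j)}{|F|}\le\frac{2h_S(j_0)}{|S|}\le\frac{2e^{-L}}\varsigma.\qquad∎$$

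**Lemma A.2.** *Let $w:\{0,1\}^m\to[0,1]$. In $2^{Cm}$ operations, one can compute a symmetric matrix $\Gamma$ with entries in $[0,1]$ and diagonal entries at most $2e^{-L}/\varsigma$ that has the following property. For every $Q\in V_s$ with $Q\ge1$, there is a function $\rho_0$ such that*

*(a) $0\le Q\rho_0\le w$;*

*(b) $\sum_v(w-Q\rho_0)(v)\le\vartheta\sum_vw(v)+\varsigma2^m$;*

*(c) $\{\sum_v\rho_0(v)\phi(v)\}^2\le2^m\sum_{v,v'}\Gamma(v,v')\phi(v)\phi(v')$ for every $\phi$.*

**Proof.** We decompose $w$ into diagonals of projections. Begin with the residual $r=w$. As long as its support has at least $\varsigma2^m$ points, apply Lemma A.1 to that support to obtain a projection $\Pi_i$. Subtract from $r$ the largest multiple $\mu_i$ of the diagonal of $\Pi_i$ that leaves $r\ge0$. Each step removes a point from the support. After at most $2^m$ steps,
$$w(v)=\sum_i\mu_i\Pi_i(v,v)+r(v),\qquad\sum_vr(v)\le\varsigma2^m.$$
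Define
$$\Gamma(v,v')=\sum_i\mu_i\Pi_i(v,v')^2.$$
The squared entries of $\Pi_i$ are rational, so no square roots need to be computed. Since $\Pi_i(v,v')^2\le\Pi_i(v,v)$, we have $\Gamma(v,v')\le w(v)\le1$. The bound on the diagonal follows from Lemma A.1.

Now fix $Q$. If $\Pi_i$ projects onto $\sqrt c\,V_j$, let $\Pi_i'$ be the orthogonal projection onto its subspace $Q\sqrt c\,V_{j-s}$. Multiplication by $Q$ is injective, so (A.2) gives $\operatorname{tr}\Pi_i'\ge(1-\vartheta)\operatorname{tr}\Pi_i$. Set
$$\rho_0(v)=\frac1{Q(v)}\sum_i\mu_i\Pi_i'(v,v).$$
Part (a) holds because $0\preceq\Pi_i'\preceq\Pi_i$. Part (b) follows from the trace bound and $\sum_i\mu_i\operatorname{tr}\Pi_i\le\sum_vw(v)$.

For (c), write $M_\phi$ for multiplication by $\phi$, and put $B_i=M_Q^{-1}\Pi_i'$. The range of $B_i$ is $\sqrt c\,V_{j-s}$, which lies in the range of $\Pi_i$. Also, $B_i\Pi_i=B_i$. Hence $B_i=\Pi_iB_i\Pi_i$ and
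$$\sum_v\rho_0(v)\phi(v)=\sum_i\mu_i\operatorname{tr}(M_\phi B_i)=\sum_i\mu_i\operatorname{tr}(\Pi_iM_\phi\Pi_i\,B_i).$$
In the Frobenius norm,
$$\sum_i\mu_i\|\Pi_iM_\phi\Pi_i\|_F^2=\sum_{v,v'}\Gamma(v,v')\phi(v)\phi(v').$$
Since $Q\ge1$, we also have $\sum_i\mu_i\|B_i\|_F^2\le\sum_i\mu_i\operatorname{tr}\Pi_i\le2^m$. The Cauchy–Schwarz inequality gives (c). ∎

## Appendix B: An approximation lemma for a resampling operator

Let $\xi=(\omega,x')$, where $x'$ has law $\pi$ and is independent of $\omega$. Suppose that $\omega$ determines a set $\Delta$ of coordinates with
$$\mathbb P\{\Delta\cap I=\varnothing\}\le e^{-|I|/m}\qquad\text{for all }I\subseteq\{1,\dots,q\}.$$
Let $x^\xi$ be $x$ with its coordinates in $\Delta$ replaced by those of $x'$. Let $0\le J\le2^m$, and assume that $\mathcal N\phi(x)=\mathbb E_\xi[J(x,\xi)\phi(x^\xi)]$ is self-adjoint on $L_2(\pi)$.

**Lemma B.1.** *Let $e^{-m/4}\le\zeta\le1$. One can draw at most $(qa)^{Cm^2}$ functions on $\mathcal X$ whose span $\mathcal H$ has the following property. If $\|\rho\|\le1$ and*
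$$\langle\rho,\phi\rangle^2\le\zeta\|\phi\|^2+\langle\phi,\mathcal N\phi\rangle\qquad\text{for all }\phi,\tag{B.1}$$
*then $\mathbb E\min_{\tilde\rho\in\mathcal H}\|\rho-\tilde\rho\|^2\le12\zeta$. Evaluating one of these functions takes $Cm\log q$ evaluations of $J$ and $Cqm\log q$ further operations.*

**Proof.** Let $t=\lceil2m\log q\rceil$ and $u=6m^2$. A *path* $\chi$ consists of $t$ independent copies $\xi_1,\dots,\xi_t$ of $\xi$. Starting from $x_0=x$, put
$$x_l=x_{l-1}^{\xi_l},\qquad W_\chi(x)=\prod_{l=1}^tJ(x_{l-1},\xi_l).$$
Let $I_\chi$ be the set of coordinates that are never replaced. For a fixed path, the endpoint $x_t$ depends on $x$ only through the coordinates in $I_\chi$. A union bound gives
$$\mathbb P\{|I_\chi|\ge u\}\le q^ue^{-tu/m}\le e^{-tu/(2m)}=e^{-3mt}.\tag{B.2}$$

Draw $\lceil e^{3mt}\rceil$ independent paths. For each path with $|I_\chi|<u$, list the products of $W_\chi$ with the indicators of the configurations on $I_\chi$. The list has at most $\lceil e^{3mt}\rceil a^u\le(qa)^{Cm^2}$ members. Let $\mathcal H$ be their span.

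Write $\rho=\rho_1+\rho_2$, where $\rho_1$ is the projection of $\rho$ onto the eigenspaces of $\mathcal N$ with eigenvalues above $\zeta$. Taking $\phi=\rho_2$ in (B.1) gives $\|\rho_2\|^4\le2\zeta\|\rho_2\|^2$, so $\|\rho_2\|^2\le2\zeta$. Furthermore, $\rho_1=\mathcal N^th$ for some $h$ with $\|h\|\le\zeta^{-t}$. Thus
$$\rho_1=\mathbb E_\chi F_\chi,\qquad\text{where }F_\chi(x)=W_\chi(x)h(x_t).$$

Condition on $\omega_1,\dots,\omega_t$, which determine $I_\chi$. If $x$ has law $\pi$, then so does $x_t$. Therefore
$$\mathbb E\big[\|F_\chi\|^2\mid\omega_1,\dots,\omega_t\big]\le(2^m/\zeta)^{2t}\le e^{2mt}.\tag{B.3}$$

Let $\tilde\rho$ be the average of $F_\chi I\{|I_\chi|<u\}$ over the sampled paths. It belongs to $\mathcal H$. By Jensen's inequality, (B.2) and (B.3),
$$\|\rho_1-\mathbb E\tilde\rho\|^2\le e^{2mt}e^{-3mt}\le\zeta.$$
By independence and (B.3), we also have $\mathbb E\|\tilde\rho-\mathbb E\tilde\rho\|^2\le e^{-mt}\le\zeta$. Combining the three errors gives $\mathbb E\|\rho-\tilde\rho\|^2\le3(2\zeta+\zeta+\zeta)=12\zeta$. ∎
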